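\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cc}{\mathbf c}
\newcommand{\sg}{\mathbf s}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Foliations tangent to a distribution]
{Counting foliations tangent to a distribution:\\
contact in all dimensions, and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

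\begin{abstract}
A foliation by curves on a projective space of odd dimension is
Legendrian if some contact form annihilates it. Corr\^ea and
Vainsencher found the degree of the variety of such foliations on
$\PP^3$. We give a closed formula valid in every dimension and for
foliations of every degree $d\geq1$. It covers tangency to
anti-symmetric forms of any prescribed rank on any $\PP^n$, $n\geq3$.
We then pass to distributions of positive degree. We obtain an exact
formula for the foliations on $\PP^3$ tangent to a varying distribution
of degree one, and another for complete families of distributions of
any degree with small singular sets.
\end{abstract}

\maketitle

\section{Introduction}

A contact structure on $\PP^n$, $n$ odd, is the field of hyperplanes
attached to a nondegenerate anti-symmetric matrix of size $n+1$.
Allowing any rank and any $n$, one gets all the codimension one
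distributions of degree zero. Rank two corresponds to a pencil of
hyperplanes.

Foliations by curves tangent to a contact structure are called
\emph{Legendrian}. On $\PP^3$ they were described by Corr\^ea, Jardim
and Marchesi \cite{CJM}, who computed the dimension of their parameter
space. Corr\^ea and Vainsencher \cite{CV} found its degree, a
polynomial of degree 15 in the degree $d$ of the foliation, by means of
Bott's formula, computer algebra and interpolation. They also treated
pencils of planes. For $\PP^5$ they point out that a blowup is needed
and list seven values, $2\leq d\leq8$, found by machine. They give no
formula beyond $\PP^3$, and they leave open the question of tangency to
other families of distributions. For generalities on distributions see
\cite{CCJ}.

We study the variety $\LL_d(\D)$ swept out by the foliations of degree
$d$ tangent to a general member of a family $\D$ of distributions on
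$\PP^n$, cf.\,\ref{defL}. Its degree is a Segre number of the bundle of
tangent vector fields. To compute it, one has to extend that bundle
across the special members of $\D$, and to know that a general
foliation in $\LL_d(\D)$ determines its distribution. We prove the
latter for distributions of degree $m$ as soon as $d\geq2m+2$, and this
bound is sharp (\ref{unique},\,\ref{threespace}).

There are three main results.

The first is a closed formula for the degree of $\LL_d(\D)$ when $\D$
is the family of anti-symmetric forms of rank at most $2r$, for all
$n\geq3$, all $r$ and all $d\geq1$; see Theorem~\ref{thmA}. The
Legendrian case is $2r=n+1$. The degree is a coefficient of an explicit
power series in $2r$ variables, in which $d$ enters through binomial
exponents. The two problems solved in \cite{CV} are the cases $n=3$,
$r=1,2$.

The second concerns distributions of arbitrary degree; see
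Theorem~\ref{thmB}. We give a formula which is exact if the general
member of $\D$ has isolated zeros and no member vanishes on a surface,
and we bound the error when some members do. For the Legendrian
foliations on $\PP^3$ it shows that the polynomial of \cite{CV} is
\begin{equation}\label{p3}
[h^5]\ \frac{(1-2h)^{\binom{d+2}3}}{(1-h)^{d(d+2)(d+3)/2}},
\end{equation}
where the bracket means ``coefficient of''.

The third is an exact formula for the whole $\PP^{19}$ of distributions
of degree one on $\PP^3$; see Theorem~\ref{thmC}. Here some members do
vanish on a plane, and two blowups are required.

Several of the tools are borrowed. The reduction to a Segre number and
the use of Bott's formula follow \cite{CV}. Complete skew forms were
constructed by Bertram \cite{Ber} and Thaddeus \cite{Tha}; for their
intersection theory see Brion--Joshua \cite{BJ} and \cite{MMMSV}.
Polynomiality by way of Grothendieck--Riemann--Roch is the argument of
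\cite{CLV,Sel,CV}. The pattern of two successive blowups is familiar
from the space of elliptic quartics \cite{AV}.

\section{Distributions, vector fields}

We work over $\C$, with $n\geq3$ throughout. Projective bundles
parameterize lines. We write $\cc$ for the total Chern class and
$\sg=1/\cc$ for the total Segre class.

\subsection{Notation}
Let $S_k$ be the space of forms of degree $k$ in $x_1,\dots,x_{n+1}$.
Put $s_k=\dim S_k$, which is $\binom{n+k}n$ for $k\geq0$ and zero for
$k<0$. With $\partial_{\rm R}=\sum x_i\partial_{x_i}$, set
\begin{align*}
\Phi_d&=H^0(T\PP^n(d-1))=(S_d\otimes S_1^*)/S_{d-1}\partial_{\rm R},\\
W_m&=H^0(\Omega^1_{\PP^n}(m+2))
=\Bigl\{\sum a_idx_i\ \Big|\ a_i\in S_{m+1},\ \sum a_ix_i=0\Bigr\}.
\end{align*}
The spaces of foliations of degree $d$ and of distributions of degree
$m$ are $\Fol_d=\PP(\Phi_d)$ and $\PP(W_m)$. We identify $W_0$ with
$\bigwedge^2S_1$ by $udv-vdu\leftrightarrow u\wedge v$. A 1-form is
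\emph{primitive} if its coefficients have no common factor. Every
nonzero element of $W_0$ is primitive.

For $\omega=\sum a_idx_i$ and $\varphi=\sum p_i\partial_{x_i}$ write
$\omega\cdot\varphi=\sum a_ip_i$, and put
\[
\omega_d^\perp=\{\varphi\in\Phi_d\mid\omega\cdot\varphi=0\},\qquad
I(\varphi)=\{\eta\in W_m\mid\eta\cdot\varphi=0\}.
\]

\subsection{Definition}\label{defL}
A \emph{family} is a closed irreducible subvariety $\D\subseteq\PP(W_m)$
whose general member is primitive. We put $e=\dim\D$. Let $\D^\circ$ be
the open subset where $\dim\omega_d^\perp$ is minimal. The
\emph{variety of foliations tangent to $\D$} is the irreducible variety
\[
\LL_d(\D)=\ov{\textstyle\bigcup_{\omega\in\D^\circ}\PP(\omega_d^\perp)}
\ \subseteq\ \Fol_d.
\]
A \emph{model} consists of a smooth projective variety $X$, a
birational morphism $\rho:X\to\D$ and an exact sequence of vector
bundles
\[
0\to\cl K\to\Phi_d\otimes\cO_X\to\cl M\to0
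\]
such that $\cl K$ has fiber $\omega_d^\perp$ over a general $\omega$.
We denote by $H$ the pullback of the hyperplane class of $\PP(W_m)$.

\subsection{Lemma}\label{degree}
{\em Suppose that $\cl K\neq0$ and that, for general $\omega\in\D$ and
general $\varphi\in\omega_d^\perp$, the linear space $\PP(I(\varphi))$
has dimension $\iota$ and lies in $\D$. Then}
\[
\dim\LL_d(\D)=e+\rk\cl K-1-\iota,\qquad
\deg\LL_d(\D)=\int_XH^\iota\sg(\cl K)=\int_XH^\iota\cc(\cl M).
\]

\begin{proof}
The bundle $\PP(\cl K)$ maps birationally onto the closure
$\Gamma\subset\D\times\Fol_d$ of the incidence correspondence over
$\D^\circ$. The fiber of $\Gamma$ over a general $\varphi\in\LL_d(\D)$
is contained in $\PP(I(\varphi))$ and contains the dense open subset
$\PP(I(\varphi))\cap\D^\circ$. So it equals $\PP(I(\varphi))$. This
gives the dimension, and shows that $H^\iota\cap[\Gamma]$ pushes
forward to $[\LL_d(\D)]$. Intersect with $\dim\LL_d(\D)$ hyperplanes of
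$\Fol_d$ and push forward to $X$, using the definition of Segre classes
\cite[\S3.1]{Ful}.
\end{proof}

\subsection{Integration on projective bundles}\label{gysin}
For a bundle $\cl E$ with Chern roots $\gamma_j$, put
$\eu(\cl E,h)=\prod(h+\gamma_j)$. This is multiplicative in $\cl E$, so
it can be read off from any expression of $\cl E$ in the Grothendieck
group. Let $h=c_1(\cO_{\PP(\cl E)}(1))$. By the definition of Segre
classes, the direct image of a polynomial $f(h)$ from $\PP(\cl E)$ to
the base is
\[
[h^{-1}]\ f(h)/\eu(\cl E,h),
\]
the quotient being expanded at $h=\infty$. See \cite{DP} for a
systematic use of this rule.

\section{Recovering the distribution}

Let $\D_r\subseteq\PP(W_0)$, $2\leq2r\leq n+1$, be the variety of
anti-symmetric forms of rank at most $2r$. Its dimension is
$e=r(2n-2r+1)-1$.

\subsection{Example}\label{diag}
Let $\omega=\sum_{i\leq r}x_{2i-1}\wedge x_{2i}$. Take
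$\Delta=\sum\theta_ax_a\partial_{x_a}$, where
$\theta_{2i-1}=\theta_{2i}$ for $i\leq r$ and there are no other
coincidences among the scalars $\theta_a$. It is nonzero in $\Phi_1$.
Since $(x_a\wedge x_b)\cdot\Delta=(\theta_b-\theta_a)x_ax_b$, we have
\[
I(\Delta)=\langle x_1\wedge x_2,\dots,x_{2r-1}\wedge x_{2r}\rangle .
\]

\subsection{Lemma}\label{linear}
{\em If $\omega\in W_0$ has rank $2r$ and $\varphi\in\omega_1^\perp$ is
general, then $\PP(I(\varphi))$ has dimension $r-1$ and lies in $\D_r$.}

\begin{proof}
View $\omega$ as a bilinear form on $\C^{n+1}$ and represent $\varphi$
by a matrix $A$. Tangency means $\omega(v,Av)=0$ for all $v$, that is,
$A$ is self-adjoint for $\omega$. For each polynomial $p$ the form
$\omega(p(A)\,\cdot\,,\cdot)$ is then anti-symmetric, has rank at most
$2r$ and belongs to $I(\varphi)$. For $\varphi=\Delta$ the forms
obtained from $1,A,\dots,A^{r-1}$ are independent, and
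$\dim I(\varphi)\leq r$. Both conditions are open.
\end{proof}

\subsection{Proposition}\label{unique}
{\em Let $\omega\in W_m$ be primitive and let $d\geq2m+2$. Then
$I(\varphi)=\C\omega$ for general $\varphi\in\omega_d^\perp$. Thus
Lemma~\ref{degree} applies to every family, with $\iota=0$.}

\begin{proof}
By semicontinuity it is enough to find one such $\varphi$. The fields
$a_j\partial_{x_i}-a_i\partial_{x_j}$ span the kernel of $\omega$ at
each point where $\omega$ does not vanish. So we can pick
$\varphi_1,\dots,\varphi_{n-1}\in\omega_{m+1}^\perp$ independent at a
general point. If $m=0$ we take $\omega$ and $\varphi_1=\Delta$ as in
\ref{diag}.

Put $k=d-m-1\geq m+1$. Choose general $f_1,\dots,f_{n-1}\in S_k$ and
let $Y_j=\{f_1=\dots=f_j=0\}$ for $0\leq j\leq n-2$. These varieties
are smooth and connected. On the surface $Y=Y_{n-2}$, the section
$\omega$ of $\Omega^1_{\PP^n}(m+2)$ has finitely many zeros and the
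$\varphi_i$ are generically independent. Set
\[
V_j=\{\eta\in W_m\mid\eta\cdot\varphi_i=0\text{ on }Y_{i-1}
\text{ for }1\leq i\leq j\}.
\]
We prove the following for $j=n-2,\dots,0$; the case $j=0$ is the
proposition.
\begin{itemize}
\item[$(*_j)$] There is $\psi_j\in\omega_d^\perp$ such that every
$\eta\in V_j$ with $\eta\cdot\psi_j=0$ on $Y_j$ lies in $\C\omega$.
\end{itemize}

Take $\psi_{n-2}=f_{n-1}\varphi_{n-1}$. A form $\eta$ as in $(*_{n-2})$
kills all the $\varphi_i$ along $Y$. Hence $\eta=g\omega$ along $Y$,
where $g$ is a rational function on $Y$, regular off a finite set and
therefore constant. The coefficients of $\eta'=\eta-g\omega$ have
degree $m+1$ and lie in the ideal $(f_1,\dots,f_{n-2})$. If $k>m+1$,
they vanish. If $k=m+1\geq2$, then $\eta'=\sum_{i\leq n-2}f_i\,d\ell_i$
with $\ell_i\in S_1$ and $\sum f_i\ell_i=0$. A regular sequence of
forms of degree $k\geq2$ has no linear syzygy, so $\eta'=0$. If $k=1$,
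then $m=0$ and $\eta'\in V_1=I(\Delta)$. By \ref{diag}, the zeros of a
nonzero element of $I(\Delta)$ lie in a coordinate hyperplane. As $Y$
is a general plane, again $\eta'=0$.

Now assume $(*_{j+1})$, and let $C$ be a complement of $\C\omega$ in
$V_j$. Suppose that $(*_j)$ fails for all the fields
$f_{j+1}\varphi_{j+1}+t\psi_{j+1}$, $t\in\C$. By linear algebra over
$\C(t)$ there is $\eta(t)\in C[t]$, with $\eta(0)\neq0$, such that
\[
f_{j+1}\,\eta(t)\cdot\varphi_{j+1}+t\,\eta(t)\cdot\psi_{j+1}=0
\quad\text{on }Y_j.
\]
Setting $t=0$ gives $\eta(0)\in V_{j+1}$. Restricting to $Y_{j+1}$,
dividing by $t$ and then setting $t=0$ gives
$\eta(0)\cdot\psi_{j+1}=0$ on $Y_{j+1}$. This contradicts $(*_{j+1})$.
\end{proof}

\section{Complete skew forms}

Let $X_r$ be the closure of the set of points
$([\omega],[\omega^2],\dots,[\omega^r])$ in
$\prod_{i\leq r}\PP(\bigwedge^{2i}S_1)$, where $\omega$ runs over the
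bivectors of rank $2r$. It maps birationally to $\D_r$. We recall its
well-known local structure, cf.\,\cite{Ber,Tha}, with a proof for
completeness.

\subsection{A chart}
Group the indices $1,\dots,2r$ into the \emph{pairs} $\{2i-1,2i\}$.
Take the affine space $\mathbb A^e$ with coordinates
$t_1,\dots,t_{r-1}$ and $u_{ab}$, where $a\leq2r$ and
$2\lceil a/2\rceil<b\leq n+1$. Put $y_a=x_a+\sum_bu_{ab}x_b$ for
$a\leq2r$, put $y_a=x_a$ for $a>2r$, and let
\begin{equation}\label{chart}
\omega=\sum_{i=1}^r\varepsilon_i\,y_{2i-1}\wedge y_{2i},\qquad
\varepsilon_1=1,\quad\varepsilon_i=t_1\cdots t_{i-1}.
\end{equation}
The diagonal torus of ${\rm GL}(S_1)$ acts on $x_a$ with weight $w_a$.

\subsection{Lemma}\label{skew}
{\em Formula \eqref{chart} defines an open embedding
$\mathbb A^e\to X_r$ whose translates cover $X_r$. In particular $X_r$
is smooth. The fixed points of the torus are the translates of the
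origin by permutation matrices, one for each sequence of $r$ disjoint
pairs in $\{1,\dots,n+1\}$. The tangent weights at the origin are
$w_b-w_a$ for $u_{ab}$, and $w_{2i+1}+w_{2i+2}-w_{2i-1}-w_{2i}$ for
$t_i$.}

\begin{proof}
The multivector $\omega^i/(i!\,\varepsilon_1\cdots\varepsilon_i)$ is
polynomial in $t,u$. Denote by $p_{a,b}$ its coefficient on
$x_1\wedge\dots\wedge x_{2i-2}\wedge x_a\wedge x_b$. For $b>2i$ we have
\[
p_{2i-1,2i}=1,\qquad p_{2i-1,b}=u_{2i,b},\qquad p_{b,2i}=u_{2i-1,b},
\]
and for $i<r$,
\[
p_{2i+1,2i+2}=t_i+u_{2i-1,2i+1}u_{2i,2i+2}-u_{2i-1,2i+2}u_{2i,2i+1}.
\]
So $\mathbb A^e$ embeds as a closed subvariety of the open set $U$ of
the product where the coefficients of all the
$x_1\wedge\dots\wedge x_{2i}$ are nonzero. A general form of rank $2r$
is a multiple of one of the shape \eqref{chart}, as one sees by
clearing two rows and columns at a time. Hence the image is
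$X_r\cap U$. Any point of $X_r$ is moved into $U$ by a general element
of ${\rm GL}(S_1)$.

The components of a fixed point are monomials, hence decomposable. In
the chart, if the $i$th component is decomposable, the three-term
Pl\"ucker relation gives $t_i=0$. So a point of $X_r$ with decomposable
components is a flag of subspaces of dimensions $2,4,\dots,2r$, and the
fixed points are the coordinate flags. The weights are read off from
\eqref{chart}.
\end{proof}

Let $\cl M_d$ be the image of the contraction map
$\Phi_d\otimes\cO_{X_r}\to S_{d+1}\otimes\cO_{X_r}(H)$. Let $\Lambda$
be the set of exponents $\mu$ of the monomials of degree $d+1$ which
involve at least one of $x_1,\dots,x_{2r}$. For $\mu\in\Lambda$, let
$i(\mu)$ be the least $i$ such that $x_{2i-1}$ or $x_{2i}$ divides
$x^\mu$.

\subsection{Proposition}\label{Md}
{\em The sheaf $\cl M_d$ is locally free of rank
$s_{d+1}-\binom{n+1-2r+d}{d+1}$, and so defines a model for $\D_r$. Its
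weights at the origin are}
\[
\mu\cdot w-w_{2i(\mu)-1}-w_{2i(\mu)},\qquad\mu\in\Lambda.
\]

\begin{proof}
By equivariance it is enough to work on the chart. There the $y_a$ form
a frame of $S_1$, and for $g$ of degree $d$ we have
\[
\omega\cdot g\partial_{y_{2i}}=\varepsilon_i\,g\,y_{2i-1},\qquad
\omega\cdot g\partial_{y_{2i-1}}=-\varepsilon_i\,g\,y_{2i},\qquad
\omega\cdot g\partial_{y_b}=0\quad(b>2r).
\]
Since $\varepsilon_i$ divides $\varepsilon_j$ for $i<j$, the image is
free on the elements $\varepsilon_{i(\mu)}y^\mu$, $\mu\in\Lambda$. Up
to sign, such an element is the image of
$(y^\mu/y_a)\partial_{y_{a'}}$, where $\{a,a'\}$ is the pair number
$i(\mu)$. At the origin this field has the stated weight.
\end{proof}

For $n=3$, $r=d=2$ these are the twenty weights found by machine in
\cite{CV}.

\section{A closed formula}

Take variables $z_1,\dots,z_{2r}$. Put $\lambda_i=z_{2i-1}+z_{2i}$ and
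$z_J=\sum_{a\in J}z_a$, and define
\begin{equation}\label{F}
F_d=\prod_{\emptyset\neq J\subseteq\{1,\dots,2r\}}
\bigl(1+\lambda_{\lceil(\max J)/2\rceil}-z_J\bigr)
^{(-1)^{|J|-1}s_{d+1-|J|}}.
\end{equation}
Let the symmetric group $\mathfrak S_r$ permute the pairs
$(z_{2i-1},z_{2i})$. Put $\iota=0$ for $d\geq2$ and $\iota=r-1$ for
$d=1$, and set
\begin{equation}\label{P}
P_d=\frac1{r!}\sum_{\pi\in\mathfrak S_r}\pi\left(
\frac{\lambda_1^{\iota}\,F_d}
{(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)\cdots(\lambda_{r-1}-\lambda_r)}
\right).
\end{equation}

\subsection{Theorem}\label{thmA}
{\em Let $n\geq3$, $2\leq2r\leq n+1$ and $d\geq1$. The variety
$\LL_d(\D_r)$ has dimension
\[
r(2n-2r+1)+(n+1)s_d-s_{d-1}-s_{d+1}+\binom{n+1-2r+d}{d+1}-2-\iota .
\]
The expression $P_d$ is a power series, and}
\begin{equation}\label{main}
\deg\LL_d(\D_r)=\bigl[(z_1z_2\cdots z_{2r})^n\bigr]\ \
z_1z_3\cdots z_{2r-1}\prod_{a<b}(z_b-z_a)\cdot P_d .
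\end{equation}

\begin{proof}
By \ref{linear}, \ref{unique} and \ref{Md}, Lemma~\ref{degree} applies
with the given $\iota$. It yields the dimension, and it remains to
compute $\int_{X_r}H^\iota\cc(\cl M_d)$. Introduce the equivariant
version of \eqref{F},
\[
\wt F(z,w)=\prod_{J\neq\emptyset}\ \prod_{|\nu|=d+1-|J|}
\bigl(1+\nu\cdot w+\lambda_{\lceil(\max J)/2\rceil}-z_J\bigr)
^{(-1)^{|J|-1}},
\]
where $\nu\in\mathbb N^{n+1}$. Let $\wt P$ be obtained from $\wt F$ as
in \eqref{P}. Setting $w=0$ gives back $F_d$ and $P_d$.

\smallskip\noindent{\em Step 1: $\wt P$ is a power series.}
Each homogeneous component of $\wt P$ has at most simple poles, along
the hyperplanes $\lambda_i=\lambda_j$. Exchange the pairs number $i$
and $i+1$. This permutes among themselves the sets $J$ with
$\lceil(\max J)/2\rceil\in\{i,i+1\}$, and it preserves
$\lceil(\max J)/2\rceil$ for the other sets. So on the hyperplane
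$\lambda_i=\lambda_{i+1}$ the exchange fixes $\lambda_1^\iota\wt F$, as
well as the factors of the denominator other than
$\lambda_i-\lambda_{i+1}$. That factor changes sign. Hence the residues
in the sum over $\mathfrak S_r$ cancel two by two.

\smallskip\noindent{\em Step 2: the value at a fixed point.}
Let $x^\mu$ be a monomial of degree $d+1$ with support $A$. The sum of
$(-1)^{|J|-1}$ over the nonempty $J\subseteq A\cap\{1,\dots,2i\}$ is 1
if this intersection is nonempty, and 0 otherwise. So the sum over the
$J\subseteq A$ with $\lceil(\max J)/2\rceil=i$ is 1 if $\mu\in\Lambda$
and $i=i(\mu)$, and 0 otherwise. Put $z_a=-w_a$ and group the factors
of $\wt F$ according to the monomial $x^\mu=x^\nu\prod_{a\in J}x_a$. By
\ref{Md}, $\wt F$ becomes the total equivariant Chern class of
$\cl M_d$ at the origin. The same substitution turns $\lambda_1$ into
the weight of $\cO(H)$, and $\lambda_i-\lambda_{i+1}$ into the tangent
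weight of $t_i$.

\smallskip\noindent{\em Step 3: passing to a flag variety.}
Let ${\rm Fl}$ be the variety of flags
$0=R_0\subset R_1\subset\dots\subset R_r\subseteq S_1$ with
$\dim R_i=2i$. It has dimension $e-r+1$. Its fixed points are indexed
like those of $X_r$, and its tangent weights are those of the $u_{ab}$.
Their product is unchanged when the pairs are permuted, because
exchanging two adjacent pairs changes four signs.

Bott's formula \cite{EG} expresses an equivariant integral as the sum,
over the fixed points, of the value of the class divided by the product
of the tangent weights. Apply it on $X_r$, average over $\mathfrak S_r$
and read the result as Bott's formula on ${\rm Fl}$. We get
\[
\int_{X_r}H^\iota\cc(\cl M_d)=\int_{\rm Fl}\wt P^{(e-r+1)} .
\]
The superscript denotes the homogeneous component, and
$z_{2i-1},z_{2i}$ now stand for the equivariant Chern roots of
$(R_i/R_{i-1})^*$. This makes sense by Step~1, since $\wt P$ is
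symmetric in each pair. The class has degree $\dim{\rm Fl}$, so its
integral is a constant and we may set $w=0$.

\smallskip\noindent{\em Step 4: integration.}
Refine the flags to flags with steps of dimensions $1,2,\dots,2r$. The
new variety is a $(\PP^1)^r$-bundle over ${\rm Fl}$, and
$z_1z_3\cdots z_{2r-1}$ has degree one on the fibers. It is also a
tower of projective bundles, whose $b$th stage has
$\eu=z_b^{n+1}/\prod_{a<b}(z_b-z_a)$. Now \ref{gysin} gives
\eqref{main}.
\end{proof}

\subsection{Corollary}
{\em For all $d\geq2$, the degree of $\LL_d(\D_r)$ is given by one
polynomial in $d$, of degree exactly $ne$. For Legendrian foliations
$(2r=n+1)$ we have $e=\binom{n+1}2-1$, and the leading coefficient is
$1/(e!\,(n!)^e)$.}

\begin{proof}
As $|J|\leq n+1$, the number $s_{d+1-|J|}$ agrees with the polynomial
$\binom{n+d+1-|J|}n$ for all $d\geq0$. Each coefficient of $F_d$ is a
polynomial in these exponents. The leading term is supplied by
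Theorem~\ref{thmB}(i) below.
\end{proof}

\subsection{Example: pencils of hyperplanes}
For $r=1$ we have $P_d=(1+z_1)^{s_d}(1+z_2)^{s_d}$, whence
\[
\deg\LL_d(\D_1)=\binom{s_d}{n-1}^2-\binom{s_d}{n-2}\binom{s_d}{n}.
\]
For $n=3$, $d=2$ this is $825$, while \eqref{main} with $r=2$ gives
$2224$. Both values agree with \cite{CV}.

\section{Distributions of any degree}

Let $\D\subseteq\PP(W_m)$ be a family of dimension $e$ and degree
$\delta$. Put
\begin{gather*}
k_j=h^0\Bigl(\bigl({\textstyle\bigwedge^j}T\PP^n\bigr)
\bigl(d-1-(j-1)(m+2)\bigr)\Bigr),\\
N(d)=\delta\cdot[h^e]\ \prod_{j=2}^n\bigl(1-(j-1)h\bigr)^{(-1)^{j-1}k_j}.
\end{gather*}
Let $B\subseteq\D$ be the closed set of forms whose zero locus has
dimension at least two.

\subsection{Theorem}\label{thmB}
{\em {\rm(i)} For every family and $d\gg0$, the degree of $\LL_d(\D)$
is a polynomial in $d$ with leading term
$\delta\,d^{ne}/(e!\,(n!)^e)$.

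Assume further that the general member of $\D$ has finitely many zeros.

{\rm(ii)} If $B=\emptyset$, then $\deg\LL_d(\D)=N(d)$ for all
$d\geq(m+1)\max(2,n-2)$.

{\rm(iii)} If $B\neq\emptyset$, then
$\deg\LL_d(\D)=N(d)+O(d^{(n-1)e+\dim B})$.}

\begin{proof}
By \ref{unique} the degree is $\int_X\cc(\cl M)$ on any model.

(i) Over a dense open subset of $\D$, the images of the maps
$\omega:T\PP^n\to\cO(m+2)$ form a flat family. Resolve the resulting
rational map from $\D$ to a Quot scheme. We get a smooth projective
$X$, a birational $\rho:X\to\D$ and a quotient $\cl Q$ of $T\PP^n$ on
$X\times\PP^n$, flat over $X$. Compare $\cl Q$ with the image of the
universal form $T\PP^n\to\cO(m+2)\otimes\cO(H)$. Neither has a nonzero
subsheaf supported over a proper closed subset of $X$, and they agree
over a dense open subset. So they are equal:
\[
\cl Q=\cl I_\Sigma(m+2)\otimes\cO(H),
\]
where $\Sigma$ is the zero scheme of the universal form. It has
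codimension at least two, since the general form is primitive and no
form is identically zero.

Let $p:X\times\PP^n\to X$ be the projection and $\ell$ the hyperplane
class of $\PP^n$. For $d\gg0$ the sheaf $\cl M=p_*\cl Q(d-1)$ defines a
model, and by Grothendieck--Riemann--Roch
\[
\ch\cl M=p_*\bigl(\ch(\cl Q)\exp((d-1)\ell)\operatorname{td}\PP^n\bigr).
\]
Thus each $\ch_k\cl M$ is a polynomial in $d$ of degree at most $n$.
Since $c_1\cl Q=(m+2)\ell+H$, we have
$\ch_1\cl M=Hd^n/n!+O(d^{n-1})$. Finally, $c_e$ is $\ch_1^e/e!$ plus a
combination of products of fewer than $e$ classes $\ch_k$, and
$\int H^e=\delta$.

(ii) Consider the twisted Koszul complex $C_\bullet$ of the universal
form, with terms
\[
C_j=\bigl({\textstyle\bigwedge^j}T\PP^n\bigr)
\bigl(d-1-(j-1)(m+2)\bigr)\otimes\cO(-(j-1)H),\qquad0\leq j\leq n .
\]
Restrict it to the fiber over a form $\omega\notin B$. The zeros of
$\omega$ have codimension at least $n-1$, so by depth sensitivity
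\cite[Ch.\,17]{Eis} the complex is exact at $C_j$ for $j\geq2$. If the
zeros are finite in number, it is exact at $C_1$ too.

On this fiber $C_j=\Omega^{n-j}_{\PP^n}(d+n-(j-1)(m+2))$. The twist is
positive for $j<n$, and $C_n$ is a line bundle. Hence $H^q(C_j)=0$ for
$0<q<n$, by Bott's table \cite[Ch.\,I,\,\S1.1]{OSS}. Splitting the
complex into short exact sequences, we see that both exactness
statements persist on global sections. Therefore
\[
0\to p_*C_n\to\dots\to p_*C_2\to\Phi_d\otimes\cO_X
\]
is a complex of vector bundles which is exact on every fiber. The image
of the last map is a subbundle with general fiber $\omega_d^\perp$.
This is a model, and $p_*C_j=\cO(-(j-1)H)^{\oplus k_j}$ gives the
formula.

(iii) Over $X\setminus\rho^{-1}B$ the complex $C_n\to\dots\to C_1$ is
acyclic on the fibers. So it is acyclic, with flat cokernel. As in (i),
this cokernel is $\cl Q(d-1)$. Off $\Sigma$ the Koszul complex is exact
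as well. It follows that
\[
[\cl Q(d-1)]=\sum_{j\geq1}(-1)^{j-1}[C_j]+\gamma(d),
\]
where $\gamma(d)$ is the twist by $\cO(d)$ of a fixed combination of
sheaves supported on $\Sigma\cap p^{-1}\rho^{-1}B$. This set has
codimension at least two. By Riemann--Roch, $\ch_k(p_!\gamma(d))$ is a
polynomial in $d$ of degree at most $n$, and at most $n-1$ if $k=1$.
Its coefficients are classes supported on $\rho^{-1}B$.

So for $k\geq1$ the class $c_k(p_!\gamma(d))$ has degree at most
$(n-1)k$ in $d$, and it is killed by $H^{\dim B+1}$. The $j$th Chern
class of the direct image of the remaining terms is $H^j$ times a
polynomial of degree at most $nj$. Hence the error has degree at most
$\max_{j\leq\dim B}\,(nj+(n-1)(e-j))$.
\end{proof}

\subsection{The case of 3-space}\label{threespace}
Let $n=3$. Then $B$ is the set of forms in $\D$ which are not
primitive, and
\[
N(d)=\delta\cdot[h^e]\ \frac{(1-2h)^{s_{d-2m-1}}}{(1-h)^{\dim W_{d-m-1}}},
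\qquad\dim W_k=\frac{(k+1)(k+3)(k+4)}2 .
\]
Taking $\D=\PP(W_0)$ we get \eqref{p3}.

Identify $T\PP^3(d-1)$ with $\Omega^2_{\PP^3}(d+3)$, so that
contraction with $\omega$ becomes the exterior product of differential
forms. As $C_3$ is a line bundle, the argument of (ii) gives, for every
$d$,
\begin{equation}\label{wedge}
\omega_d^\perp=\omega\wedge W_{d-m-1}
\qquad\text{if $\omega$ has finitely many zeros.}
\end{equation}
A general $\omega\in W_m$ has finitely many zeros, since
$\Omega^1_{\PP^3}(m+2)$ is globally generated. For $d=2m+1$, the field
$\omega\wedge\eta$ is tangent to $\eta\in W_m$ as well as to $\omega$.
So the bound in \ref{unique} cannot be lowered.

\section{Distributions of degree one}

In this section $n=3$, $\D=\PP(W_1)=\PP^{19}$ and $d\geq2$. The sign
$\wedge$ is the product of differential forms. Our starting point is
the map of vector bundles
\[
\kappa_0:\ \cl K_0:=\coker\bigl(S_{d-3}\otimes\cO(-2H)\to
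W_{d-2}\otimes\cO(-H)\bigr)\longrightarrow\Phi_d\otimes\cO,
\quad\beta\mapsto\omega\wedge\beta ,
\]
where the inner arrow is $g\mapsto g\omega$. By \eqref{wedge}, its image
at a general point is $\omega_d^\perp$. We shall modify it twice to
make it injective on all fibers, by the following standard procedure.

\subsection{Elementary modifications}\label{elm}
Let $\kappa:\cl K\to\Phi_d\otimes\cO_X$ be a map of bundles on a smooth
projective variety. Suppose it has constant rank along a smooth
subvariety $Z$, with kernel $\cl T$ there. Let $\cl N$ be the normal
bundle of $Z$ and let $X'$ be the blowup along $Z$, with exceptional
divisor $j:E\to X'$ of local equation $\varepsilon$.

Take a local frame of $\cl K$ whose first members restrict to a frame
of $\cl T$, and divide those members by $\varepsilon$. This defines a
bundle $\cl K'$ on $X'$, with $\cl K'/\cl K=j_*\cl T(E)$, to which
$\kappa$ extends as a map $\kappa'$.

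A point of $E$ is given by an arc $z(t)$ with $z=z(0)\in Z$ and $z'(0)$
not tangent to $Z$. It determines the map
\[
\partial:\cl T_z\to\coker\kappa(z),\qquad
k(0)\mapsto\tfrac d{dt}\big|_{t=0}\,\kappa(z(t))\,k(t),
\]
where $k(t)$ is any section of $\cl K$ along the arc. In the above
frame one sees that, at this point, the image of $\kappa'$ is spanned
by the image of $\kappa(z)$ and these derivatives, and that the kernel
of $\kappa'$ projects isomorphically onto $\ker\partial\otimes\cO(E)$.

Put $\xi=-E|_E$. By Riemann--Roch without denominators
\cite[\S15.3]{Ful},
\[
\sg(j_*\cl T(E))=1-j_*\Bigl(\frac1\xi
\Bigl(\frac{\sg(\cl T(-\xi))}{\sg(\cl T)}-1\Bigr)\Bigr).
\]
Apply \ref{gysin} to $E=\PP(\cl N)$. The term $-1$ contributes nothing,
and we get
\begin{equation}\label{jump}
\int_{X'}\sg(\cl K')=\int_X\sg(\cl K)-\int_Z[\xi^{-1}]\
\frac{\sg(\cl K)\,\sg(\cl T(-\xi))}{\sg(\cl T)\ \xi\,\eu(\cl N,\xi)}.
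\end{equation}
Note also that
$\sg(\cl K')|_E=\sg(\cl K)\sg(\cl T(-\xi))/\sg(\cl T)$.

\subsection{The first center}
If $\sigma$ is primitive and $\sigma\wedge\beta=0$, then $\beta$ is a
polynomial multiple of $\sigma$. So $\kappa_0$ is injective on fibers
off
\[
Z=\{[x\sigma]\mid x\in S_1,\ \sigma\in W_0\}\simeq\PP^3\times\PP^5 .
\]
The multiplication map is indeed an embedding: $x$ is the greatest
common divisor of the coefficients of $x\sigma$, and
$x\sigma'+x'\sigma=0$ forces $x\mid x'$. The affine tangent space of
$Z$ is $\Theta=xW_0+S_1\sigma$, of dimension 9. The kernel $\cl T_1$ of
$\kappa_0$ along $Z$ has fibers $(S_{d-2}/xS_{d-3})\sigma$.

Apply \ref{elm} to get $X_1,E_1,\cl K_1,\kappa_1$. A point of $E_1$ is
given by $x$, $\sigma$ and a nonzero class $u\in W_1/\Theta$. There we
have
\begin{equation}\label{d1}
\partial(g\sigma)=g\,u\wedge\sigma\quad\bmod\ x\sigma\wedge W_{d-2}.
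\end{equation}

\subsection{The second center}
Let a bar denote pullback of forms to the plane $x=0$. It maps $W_0$
and $W_1$ onto the corresponding spaces $\ov W_0$ and $\ov W_1$ of that
plane, of dimensions 3 and 8. The condition $\ov\sigma=0$ means that
$\sigma=xdy-ydx$ for some $y\in S_1$. In that case $\ov\Theta=0$, so we
may define
\[
Z_1=\{\ov\sigma=0,\ \ov u=0\}\subset E_1 .
\]
This is a $\PP^2$-bundle over the variety of flags
$\langle x\rangle\subset\langle x,y\rangle$, as $20-8-9=3$.

To identify the bundle, send $q\in S_2$ to $u=xdq-2qdx$. For
$\ell\in S_1$, the quadrics $x\ell$ and $y\ell$ go to
$x(xd\ell-\ell dx)$ and $2\ell\sigma+x(yd\ell-\ell dy)$, which lie in
$\Theta$. Conversely, if $u\in\Theta$, reduction modulo $x$ shows that
$q\in(x,y)$. Thus the fiber of $Z_1$ is
$\PP(\langle x\rangle\otimes\Sym^2(S_1/\langle x,y\rangle))$. In
suitable coordinates $x,y,z,w$, each point of $Z_1$ is given by
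\begin{equation}\label{normal}
\sigma=xdy-ydx,\qquad u=xdq-2qdx,\qquad0\neq q\in\C[z,w]_2 .
\end{equation}
Setting $\tau=ydq-2qdy\in W_1$, we have the identity
\begin{equation}\label{key}
yu=2q\sigma+x\tau .
\end{equation}

\subsection{Lemma}
{\em The map $\kappa_1$ is injective on fibers off $Z_1$. At a point of
$Z_1$, the kernel of \eqref{d1} consists of the classes with
$g\in(x,y)$, and all the 2-forms in the image of $\kappa_1$ are
divisible by $x$.}

\begin{proof}
If $x$ does not divide $u\wedge\sigma$, then \eqref{d1} is injective.
Suppose it does. If $\ov\sigma\neq0$, the coefficients of $\sigma$
remain coprime modulo $x$. Then $u\equiv\ell\sigma\pmod x$ for some
$\ell\in S_1$, whence $u\in\Theta$, which is excluded. So
$\sigma=xdy-ydx$ and $u\wedge\sigma\equiv y\,dx\wedge u\pmod x$. This
vanishes exactly when $\ov u=0$. The first and last assertions follow.

Now take a point \eqref{normal}. If
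$g\,u\wedge\sigma=x\sigma\wedge\beta$, then $gu+x\beta=f\sigma$ for
some polynomial $f$. Modulo $x$ this reads $2gq\equiv fy$, so
$g\in(x,y)$. Conversely, $y\,u\wedge\sigma=-x\sigma\wedge\tau$ by
\eqref{key}.
\end{proof}

So $\kappa_1$ has constant rank along $Z_1$. Call $\cl T_2$ its kernel
there, and apply \ref{elm} again to get $X_2,E_2,\cl K_2,\kappa_2$.

\subsection{Proposition}\label{model1}
{\em The map $\kappa_2$ is injective on all fibers. Hence
$(X_2,\cl K_2)$ is a model for $\PP(W_1)$.}

\begin{proof}
We must check that $\partial$ is injective for every normal direction
to $Z_1$ at a point \eqref{normal}. Near $\varepsilon=0$, the
expression $x\sigma+\varepsilon u$ defines a submersion from the space
of quadruples $(x,\sigma,u,\varepsilon)$ with $u\notin\Theta$ to $X_1$.
The preimage of $Z_1$ is given by $\varepsilon=0$, $\ov\sigma=0$,
$\ov u=0$. The group ${\rm GL}(S_1)$ preserves $Z_1$ and is transitive
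on the nonzero $x$. So any normal direction is represented by an arc
with $x$ constant,
\[
\sigma(t)=\sigma+t\sigma_1,\quad u(t)=u+tu_1,\quad\varepsilon=\gamma t,
\qquad(\gamma,\ov\sigma_1,\ov u_1)\neq(0,0,0).
\]

On the space of quadruples, the bundle $\cl K_1$ has sections
$f\sigma/\varepsilon$, $f\in S_{d-2}$, with image $f\,u\wedge\sigma$.
Keep $y$ and $\tau$ fixed. For $g\in S_{d-3}$, restrict the section
$gy\sigma/\varepsilon+g\tau$ to the arc. Its image is
\[
g\,\bigl(y\,u(t)\wedge\sigma(t)+(x\sigma(t)+\gamma t\,u(t))\wedge\tau\bigr).
\]
It vanishes at $t=0$, by \eqref{key}. By the previous lemma, these
sections identify the fiber of $\cl T_2$ with $S_{d-3}/xS_{d-4}$. The
derivative at $t=0$ is $g\theta$, where
\begin{align*}
\theta&=y\,u_1\wedge\sigma+y\,u\wedge\sigma_1
+(x\sigma_1+\gamma u)\wedge\tau\\
&\equiv dx\wedge\bigl(y^2\ov u_1-2qy\,\ov\sigma_1-2\gamma q\tau\bigr)
\pmod x .
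\end{align*}
The image of $\kappa_1$ at our point is divisible by $x$. So it
suffices to prove that $x$ does not divide $\theta$.

Suppose that $y^2\ov u_1-2qy\,\ov\sigma_1-2\gamma q\tau=0$. Modulo $y$
we find $4\gamma q^2dy=0$, so $\gamma=0$. Then
$y\ov u_1=2q\ov\sigma_1$, so $y$ divides $\ov\sigma_1$. A nonzero
element of $\ov W_0$ is primitive, hence $\ov\sigma_1=0$, and then
$\ov u_1=0$. This is a contradiction.
\end{proof}

\section{Another closed formula}

Keep $n=3$ and put $\alpha=\dim W_{d-2}=(d-1)(d+1)(d+2)/2$. Define the
power series
\begin{align*}
G_0&=\frac{(1-2h)^{s_{d-3}}}{(1-h)^\alpha},\qquad
G_1=\frac{(1-a-b-c)^{s_{d-3}}}{(1-a-b)^\alpha}
\left(\frac{1-a-2b}{1-b-c}\right)^{s_{d-2}},\\[3pt]
G_2&=G_1\left(\frac{1+a-2b-c}{1+a-2b-v}\right)^{s_{d-3}}
\left(\frac{1-2b-v}{1-2b-c}\right)^{s_{d-4}},
\end{align*}
and the homogeneous rational functions, independent of $d$,
\begin{align*}
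R_1&=\frac{(c-a)^6(c-b)^4}{a^4\,b^6\,c^{20}\,(c-a-b)^2},\qquad
R_2=\frac{(b-2a)(c-2a)^4(c-b)^4}{a^4(b-a)^4(c-a)^{10}(c-a-b)},\\[3pt]
R_3&=\frac{(v-a)^{16}\,(v-a+b-c)^4}
{v^{20}(v-2a)^4(v+b-c)^6(v-2a+b-c)(v+a+b-2c)(v-c)} .
\end{align*}
Expand the $R_i$ in the region $|a|\ll|b|\ll|c|\ll|v|$. Let $\Res$
denote the coefficient of $(abc)^{-1}$, or of $(abcv)^{-1}$ when $v$ is
present.

\subsection{Theorem}\label{thmC}
{\em For all $d\geq4$, the variety $\LL_d(\PP(W_1))$ of foliations of
degree $d$ on $\PP^3$ tangent to a varying distribution of degree one
has dimension $18+\alpha-\binom d3$ and degree}
\begin{equation}\label{one}
[h^{19}]\,G_0-\Res(G_1R_1)-\Res(G_2R_2R_3).
\end{equation}

\begin{proof}
By \ref{degree}, \ref{unique} and \ref{model1}, the dimension is as
stated and the degree is $\int_{X_2}\sg(\cl K_2)$. We have
$\sg(\cl K_0)=G_0(H)$, and we apply \eqref{jump} twice. The equalities
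of bundles below hold in the Grothendieck group.

\smallskip\noindent{\em First blowup.}
Let $\cO(-a)$, $\cO(-b)$, $\cO(-c)$ be the line bundles on $E_1$
spanned by $x$, $\sigma$, $u$. Then $H=a+b$ and $\xi=c-a-b$. The normal
bundle of $Z$ is $(W_1/\Theta)(a+b)$, and
\begin{align*}
W_1/\Theta&=20\,\cO-6\,\cO(-a)-4\,\cO(-b)+\cO(-a-b),\\
\cl T_1&=s_{d-2}\,\cO(-a-2b)-s_{d-3}\,\cO(-2a-2b).
\end{align*}
Hence $\sg(\cl K_0)\sg(\cl T_1(-\xi))/\sg(\cl T_1)=G_1$, and
\[
\xi\,\eu(\cl N,\xi)=\frac{c^{20}(c-a-b)^2}{(c-a)^6(c-b)^4}.
\]
A residue at infinity is invariant under translation, so we may take it
with respect to $c$. Integration on $Z$ contributes the factor
$a^{-4}b^{-6}$. The first correction is therefore $\Res(G_1R_1)$.

\smallskip\noindent{\em Second blowup.}
On $Z_1$ we have $\sg(\cl K_1)=G_1$, and $y$ spans
$\langle x,y\rangle/\langle x\rangle=\cO(a-b)$. The variety $Z_1$ is
the tower over $\PP(S_1)$ formed by the projectivizations of
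\begin{align*}
(S_1/\langle x\rangle)(-a)&=4\,\cO(-a)-\cO(-2a),\\
\bigl(\Sym^2(S_1/\langle x,y\rangle)\bigr)(-a)
&=10\,\cO(-a)-4\,\cO(-2a)-4\,\cO(-b)+\cO(-a-b),
\end{align*}
with hyperplane classes $b$ and $c$. By \ref{gysin},
$\int_{Z_1}f=\Res(fR_2)$.

The subbundle $\cl T_2$ of $\cl T_1(E_1)$ consists of the multiples of
$y$, so
\[
\cl T_2=s_{d-3}\,\cO(a-2b-c)-s_{d-4}\,\cO(-2b-c).
\]
The center $Z_1$ is cut out successively and transversally by
$\varepsilon$, $\ov\sigma$ and $\ov u$. Its normal bundle in $X_1$ is
thus $\cl N=\cO(a+b-c)+\ov W_0(b)+\ov W_1(c)$, where
\[
\ov W_0=6\,\cO-4\,\cO(-a)+\cO(-2a),\qquad
\ov W_1=20\,\cO-16\,\cO(-a)+4\,\cO(-2a).
\]
These follow from $\ov W_k=\ov S_{k+1}\otimes\ov S_1-\ov S_{k+2}$, with
$\ov S_k=s_k\cO-s_{k-1}\cO(-a)$. Write the new class $\xi$ as $v-c$.
Then $\sg(\cl K_1)\sg(\cl T_2(-\xi))/\sg(\cl T_2)=G_2$ and
$\xi\,\eu(\cl N,\xi)=1/R_3$. The second correction is
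$\Res(G_2R_2R_3)$.
\end{proof}

\subsection{Remark}
The model \ref{model1} is also valid for $d=2,3$, where $\iota>0$. By
\ref{degree} one must then multiply $G_0$ by $h^\iota$, and $G_1,G_2$
by $(a+b)^\iota$.

For $d=2$, by \eqref{wedge}, the variety consists of the limits of
products $\omega\wedge\sigma$ with $\omega\in W_1$, $\sigma\in W_0$. So
it is the 20-dimensional variety of Legendrian foliations, and
$\iota=4$. We find $15504-13280-0=2224$, the number of \cite{CV}, now
obtained from a different parameter space.

For $d=3$ we have $I(\omega\wedge\eta)=\langle\omega,\eta\rangle$ for
general $\omega,\eta\in W_1$, so $\iota=1$. Accordingly, the three
terms of \eqref{one} vanish. With the extra factor we get
\[
477638700-148022300-1468050=328148350
\]
for the degree of the 36-dimensional variety of foliations cut out by
two distributions of degree one.

\section{Final remarks}

We have no exact formula for the full family $\D=\PP(W_m)$ when
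$m\geq2$, nor when $m=1$ and $n\geq4$. In these cases
Theorem~\ref{thmB} shows that the degree is a polynomial for large $d$
and determines its first $e-\dim B$ coefficients. On $\PP^3$, the set
$B$ is the union of the images of $\PP(S_k)\times\PP(W_{m-k})$,
$1\leq k\leq m$. The largest is the one with $k=1$, so for $m\geq1$ the
number of coefficients obtained is $(m+3)(3m+4)/2-3$. To find the
others by the method of \ref{elm}, one would have to follow the curves
along which a form of lower degree vanishes on a surface that may be
singular or nonreduced.

\end{document}
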